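\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MainThm}{Theorem \ref{main}}
\newtheorem*{LongProp}{Proposition \ref{long}}
\newtheorem*{ShortProp}{Proposition \ref{short}}
\newtheorem*{TwoProp}{Proposition \ref{two}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tN}{\widetilde N}
\newcommand{\voct}{V_{\mathrm{oct}}}

\newcommand{\mainstatement}{Suppose that $N$ is a compact, orientable hyperbolic $3$-manifold whose boundary is totally geodesic, connected and of genus $2$. If $\Hg(N)\ge4$, then $\vol(N)>6.89$.}
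\newcommand{\longstatement}{If $\cosh\ell_1\ge1.234$, then $\vol(N)>6.89$.}
\newcommand{\shortstatement}{If $\cosh\ell_1\le1.234$, then $\ell_1<\ell_2$ and $\tN$ contains two inequivalent $(1,1,1)$ hexagons.}
\newcommand{\twostatement}{If $\ell_1<\ell_2$ and $\tN$ contains two inequivalent $(1,1,1)$ hexagons, then $\Hg(N)\le3$.}

\begin{document}

\title[Volume and Heegaard genus]{Volume and Heegaard genus of hyperbolic $3$-manifolds with genus two boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a compact, orientable hyperbolic $3$-manifold bounded by a connected totally geodesic surface of genus $2$. DeBlois and Shalen proved that Heegaard genus at least $5$ forces the volume of $N$ to exceed $6.89$. We give a short proof, which needs only Heegaard genus at least $4$. If the shortest return path of $N$ is long, the bound follows from Miyamoto's packing inequality. If it is short, an area count on $\partial N$ produces two right-angled hexagons attached along it, and these yield a Heegaard splitting of genus $3$.
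\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic $3$-manifold of small volume should be topologically simple. For manifolds with geodesic boundary, DeBlois and Shalen \cite[Theorem 1.1]{DS} made this precise in terms of the Heegaard genus $\Hg(N)$, the least genus of a closed surface that cuts $N$ into two compression bodies. They proved the following statement under the stronger hypothesis $\Hg(N)\ge5$. Our purpose is to give a simpler proof, which also covers Heegaard genus $4$.

\begin{theorem}\label{main}\mainstatement\end{theorem}

The subject begins with Kojima and Miyamoto \cite{KM}, who showed that the least volume of a compact hyperbolic $3$-manifold with nonempty geodesic boundary is $6.45\ldots$. Their method is to study \emph{return paths}, the geodesic arcs perpendicular to the boundary at both ends. Write $\ell_1\le\ell_2\le\cdots$ for the lengths of these arcs.

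The proof in \cite{DS} divides according to the size of $\ell_1$. For large $\ell_1$ it evaluates a volume estimate from \cite{KM} on twenty-two intervals and a ray. For small $\ell_1$ it finds one \emph{$(1,1,1)$ hexagon}, a right-angled hexagon in the universal cover $\tN$ with three sides lying over the shortest return path. A neighborhood of the union of $\partial N$ with the image of this hexagon is a ``trimonic manifold'', whose frontier has genus $2$. Much of \cite{DS} is devoted to analyzing the two sides of that surface by means of characteristic submanifolds and books of $I$-bundles. The analysis ends with an appeal to the theorem of Agol, Storm and Thurston \cite{AST}, which depends on Perelman's work. In a sequel \cite{DS2}, DeBlois and Shalen raise the bound for $\Hg(N)\ge5$ to $2\voct=7.32\ldots$, where $\voct$ is the volume of the regular ideal octahedron. They retain the topological argument and refine the volume estimates. We do not recover that larger constant.

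We keep the division into two cases, but when $\ell_1$ is small we find \emph{two} hexagons. The frontier of the resulting neighborhood then consists of tori, and these compress. None of the topological machinery just described is needed, and neither is \cite{AST}. Beyond textbook material we use only the volume of a regular truncated tetrahedron and Miyamoto's packing inequality \cite{Miy}. A limiting case of that inequality already enters \cite{DS} and \cite{DS2} through \cite{AST}.

Section \ref{sec:prelim} sets up return paths and hexagons. Each of Sections \ref{sec:long}--\ref{sec:two} proves one of the following statements, in which $N$ is any compact, orientable hyperbolic $3$-manifold with connected geodesic boundary of genus $2$. Two hexagons are \emph{equivalent} if a covering transformation takes one to the other.

\begin{LongProp}\longstatement\end{LongProp}

\begin{ShortProp}\shortstatement\end{ShortProp}

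\begin{TwoProp}\twostatement\end{TwoProp}

These are combined in Section \ref{sec:end}. Several ideas in their proofs are borrowed. Placing four disks on $\partial N$, at the ends of the two shortest return paths, is due to Kojima and Miyamoto \cite[\S4]{KM}. Enlarging such disks and subtracting their overlaps is a technique from the study of cusped manifolds by Cao and Meyerhoff \cite{CM} and by Gabai, Meyerhoff and Milley \cite{GMM1}. Building a submanifold with torus frontier out of short arcs and hexagons is the strategy of the Mom technology of \cite{GMM1,GMM2}.

\section{Geometric background}\label{sec:prelim}

From now on $N$ is a compact, orientable hyperbolic $3$-manifold with connected totally geodesic boundary of genus $2$. Thus $\area(\partial N)=4\pi$. The universal cover $\tN$ is a convex subset of $\HH^3$, bounded by a locally finite family of planes at positive distances from one another.

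\begin{definition}[\cite{Ko,KM}]
The common perpendicular segment of two boundary planes of $\tN$ is a \emph{short cut}, and its image in $N$ is a \emph{return path}. The endpoints of either are its \emph{feet}.
\end{definition}

Only finitely many return paths lie below any given length. We list the unoriented return paths as $\lambda_1,\lambda_2,\ldots$, with lengths $\ell_1\le\ell_2\le\cdots$, and put $c_i=\cosh\ell_i$. A return path is determined by either foot, and no geodesic arc is its own reverse. Hence $\lambda_1$ and $\lambda_2$ together have four distinct feet.

We use the hyperboloid model of $\HH^3$. Each boundary plane has an outward unit spacelike normal $v$, and $\tN$ is defined by the inequalities $\langle x,v\rangle\le0$. If the planes with normals $v$ and $w$ are at distance $\ell>0$, then $\langle v,w\rangle=-\cosh\ell$, and their short cut meets the first plane at $(w+v\cosh\ell)/\sinh\ell$. In particular,
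\begin{equation}\label{normals}
\langle v,w\rangle\le-c_1\quad\text{for distinct normals $v$ and $w$.}
\end{equation}

Three distinct normals have negative Gram determinant. Their span therefore meets $\HH^3$ in a plane, which is perpendicular to the three boundary planes and contains the three short cuts between them. The convex hull of the six feet is a right-angled hexagon in $\tN$. Its \emph{internal} edges are the short cuts, and its \emph{external} edges lie in $\partial\tN$. By the formula for the feet, every point of a short cut or hexagon is a nonnegative combination of its two or three normals. So by \eqref{normals} it lies on no other boundary plane. Following \cite{DS}, we speak of a \emph{$(1,1,1)$ hexagon} when all three internal edges have length $\ell_1$.

The ratio
\[
t=\frac{c_2+1}{c_1+1}\ge1
\]
will be the only variable in our area count. Put $b_i=2c_i-2$, so that $b_2+4=t(b_1+4)$. Define positive numbers $R$, $S$ and, when $t<2$, $r$ by
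\begin{equation}\label{radii}
\sinh^2R=\frac1{b_1},\qquad \sinh^2S=\frac t{b_1},\qquad \sinh^2r=\frac{(2-t)^2}{b_2}.
\end{equation}
The next lemma is a variant of estimates in \cite[\S4]{KM} and \cite[\S2.2]{DS2}.

\begin{lemma}\label{distances}
Let $\beta$ be a nonconstant geodesic arc in $\partial N$, of length $d$.
\begin{enumerate}
\item If both ends of $\beta$ are feet of $\lambda_1$, then $d\ge2R$. If in addition $d<2S$, then $\beta$ is the image of an external edge of a $(1,1,1)$ hexagon.
\item If $t<2$ and both ends of $\beta$ are feet of $\lambda_2$, then $d\ge2r$.
\item If $t<2$ and $\beta$ joins a foot of $\lambda_1$ to a foot of $\lambda_2$, then $d\ge S+r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\beta$ joins feet of $\lambda_i$ and $\lambda_j$, and lift it to a boundary plane. The short cuts at its two ends lead to different planes, since two planes have only one common perpendicular. So the lift is an external edge of a hexagon. Let $\ell\ge\ell_1$ be the length of the opposite internal edge. The law of cosines for right-angled hexagons \cite[\S3.5]{Rat} gives
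\[
\cosh d=\frac{c_ic_j+\cosh\ell}{\sinh\ell_i\sinh\ell_j},
\qquad\text{which for $i=j$ reads}\qquad
\sinh^2\frac d2=\frac{\cosh\ell+1}{b_i(c_i+1)}.
\]

For $i=j=1$ we get $d\ge2R$. Moreover $d<2S$ forces $\ell<\ell_2$, and hence $\ell=\ell_1$. This proves (1).

For $i=j=2$ we get $\sinh^2(d/2)\ge1/(tb_2)$. This proves (2), because $t(2-t)^2\le t(2-t)\le1$.

For (3), note that $\cosh^2S=(b_1+t)/b_1$ and $\cosh^2r=t(b_1+t)/b_2$. By the addition formula,
\[
\cosh(S+r)=\frac{\sqrt t\,(b_1+t)+\sqrt t\,(2-t)}{\sqrt{b_1b_2}}
=\frac{c_1(c_2+1)}{\sinh\ell_1\sinh\ell_2}\le\cosh d.\qedhere
\]
\end{proof}

\section{Volume when all return paths are long}\label{sec:long}

For $0<\alpha<\pi/3$ there is a regular truncated tetrahedron in $\HH^3$ whose hexagonal faces meet at angle $\alpha$. Each of its four triangular faces has area $\pi-3\alpha$. The distance $L(\alpha)$ between two triangular faces and the volume $V(\alpha)$ are given by
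\[
\cosh L(\alpha)=\frac{\cos\alpha}{2\cos\alpha-1},\qquad
V(\alpha)=\voct-3\int_0^\alpha L(s)\,ds;
\]
see \cite[Proposition 1.1]{Miy}. The minimal volume found in \cite{KM} is $2V(\pi/6)=6.45\ldots$.

Miyamoto's inequality is the analogue for boundary collars of B\"or\"oczky's bound on the density of ball packings. It is also stated, for orbifolds, in \cite[\S8]{Raf}.

\begin{theorem}[Miyamoto {\cite[\S4]{Miy}}]\label{miyamoto}
Let $M$ be a compact hyperbolic $3$-manifold with totally geodesic boundary, and let $0<\alpha<\pi/3$. If every return path of $M$ has length at least $L(\alpha)$, then
\[
\vol(M)\ge\frac{V(\alpha)}{4(\pi-3\alpha)}\,\area(\partial M).
\]
\end{theorem}

We need it for just one angle.

\begin{proposition}\label{long}\longstatement\end{proposition}

\begin{proof}
Since $\cosh L(2\pi/11)=1.2325\ldots$, Theorem \ref{miyamoto} gives $\vol(N)\ge\frac{11}5V(2\pi/11)$. The function $L$ is convex, because
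\[
L'(\alpha)=\frac1{2\cos\alpha-1}\sqrt{\frac{1+\cos\alpha}{3\cos\alpha-1}}
\]
is increasing. So the trapezoid rule overestimates its integral on $[\pi/6,2\pi/11]$, an interval of length $\pi/66$. As $L(\pi/6)<0.60$ and $L(2\pi/11)<0.67$, we obtain
\[
V(2\pi/11)>3.225-3\cdot\frac\pi{66}\cdot\frac{0.60+0.67}2>3.134.
\]
Therefore $\vol(N)>\frac{11}5\cdot3.134>6.89$.
\end{proof}

\section{Area with a short return path}\label{sec:short}

By Lemma \ref{distances}, disks of radius $S$ about the feet of $\lambda_1$ overlap only across external edges of $(1,1,1)$ hexagons. One hexagon accounts for three overlaps, and each overlap costs two caps. We will see that the loss of six caps is too little to make room on $\partial N$ for these disks and for those of radius $r$ about the feet of $\lambda_2$.

Define $a>0$ by $\cosh a=1.77$. For $u\ge1$, define $\rho=\rho(u)\ge a$ by $\sinh^2\rho=u\sinh^2a$. In a hyperbolic disk of radius $\rho$, a line at distance $a$ from the center cuts off a cap, whose area we call $\kappa(u)$. The area of two disks less that of six caps is
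\[
A(u)=4\pi(\cosh\rho-1)-6\kappa(u).
\]

\begin{lemma}\label{caps}
The function $A$ is concave, $A(1)=0.77\cdot4\pi$, and $A(25/16)>4\pi$.
\end{lemma}

\begin{proof}
The value $A(1)$ is clear. For $u>1$, consider the right triangle formed by the center of the disk, the midpoint of the chord and one end of the chord. Let $\theta$ be its angle at the center and $\phi$ its other acute angle. Then
\[
\sin\phi=\frac{\sinh a}{\sinh\rho}=\frac1{\sqrt u},\qquad
\sin\theta=\frac{\cos\phi}{\cosh a}.
\]
Thus $\theta$ increases with $u$ and stays below $\pi/3$. The circular side of the cap has length $2\theta\sinh\rho$, so $dA/d\rho=(4\pi-12\theta)\sinh\rho$. It follows that
\[
A'(u)=(2\pi-6\theta)\,\frac{\sinh^2a}{\cosh\rho}.
\]
Both factors are positive and decreasing, so $A$ is concave.

The cap is a sector with two copies of the triangle removed. Hence
\[
\kappa=2\theta(\cosh\rho-1)-2\Big(\frac\pi2-\theta-\phi\Big)
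=2\theta\cosh\rho-2\Big(\frac\pi2-\phi\Big).
\]
At $u=25/16$ we have $\cos\phi=3/5$, and
\[
\cosh\rho=2.081\ldots,\qquad\theta=0.345\ldots,\qquad\frac\pi2-\phi=0.643\ldots.
\]
So $\kappa<2(0.346\cdot2.082-0.643)<0.16$, and $A(25/16)>1.08\cdot4\pi-0.96>4\pi$.
\end{proof}

\begin{proposition}\label{short}\shortstatement\end{proposition}

\begin{proof}
Suppose that the conclusion fails. Consider the nonconstant, unoriented geodesic arcs in $\partial N$ that have length less than $2S$ and both ends at feet of $\lambda_1$. By Lemma \ref{distances}(1) there are at most three of them. Indeed, if $\ell_1=\ell_2$ then $S=R$ and there are none. Otherwise there is at most one $(1,1,1)$ hexagon up to equivalence, and it has three external edges.

Put $u=\min\{t,25/16\}$ and $\rho=\rho(u)$. The hypothesis gives $\sinh^2R\ge1/0.468>1.77^2-1$, so $a<R$ and $\rho<S$. Let $U$ be the open $\rho$-neighborhood in $\partial N$ of the feet of $\lambda_1$. We claim that
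\begin{equation}\label{areaU}
\area(U)\ge A(u).
\end{equation}

Let $Z$ be the preimage of these two feet in the universal cover $\HH^2$ of $\partial N$. Choose $z_1,z_2\in Z$, one over each foot, and let $B_i$ be the open disk of radius $\rho$ about $z_i$. The pairs $(z_i,z)$ with $z\in Z$ and $0<d(z_i,z)<2\rho$ project to distinct oriented arcs of the kind just counted, so there are at most six such pairs. For each of them, delete from $B_i$ the points that are at least as close to $z$ as to $z_i$. These points lie beyond a line at distance at least $R>a$ from $z_i$, so they have area at most $\kappa(u)$. Every remaining point of $B_i$ has $z_i$ as its unique nearest point in $Z$. The two remaining regions therefore project injectively to disjoint subsets of $U$, which proves \eqref{areaU}.

Since $\area(U)\le4\pi$, Lemma \ref{caps} excludes $u=25/16$. Hence $u=t<25/16$. By parts (2) and (3) of Lemma \ref{distances}, the open disks of radius $r$ about the feet of $\lambda_2$ are embedded, and are disjoint from each other and from $U$. Their total area is $4\pi(\cosh r-1)$, so
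\begin{equation}\label{budget}
\frac{A(t)}{4\pi}+\cosh r\le2.
\end{equation}

We have $b_2=2t(c_1+1)-4\le\frac92t-4$. For $y>0$, expanding $(x-\frac27y)^2\ge0$ gives $x^2/y\ge\frac47x-\frac4{49}y$. Applying this to \eqref{radii}, we find
\[
\cosh^2r\ge1+\frac47(2-t)-\frac4{49}\Big(\frac92t-4\Big)=\frac{121-46t}{49}.
\]
Thus \eqref{budget} implies $G(t)\le2$, where
\[
G(s)=\frac{A(s)}{4\pi}+\frac{\sqrt{121-46s}}7.
\]
But Lemma \ref{caps} shows that $G$ is concave on $[1,25/16]$, and that
\[
G(1)=0.77+\frac{\sqrt{75}}7>2,\qquad G(25/16)>1+\frac{\sqrt{49.125}}7>2.
\]
So $G>2$ on the whole interval, a contradiction.
\end{proof}

\section{With two $(1,1,1)$ hexagons}\label{sec:two}

We first check that $(1,1,1)$ hexagons do not cross. For $\cosh\ell_1\le1.215$ this is shown in \cite[\S6]{DS}, and \cite{DS2} relaxes that restriction. Here it follows from one computation with normals. By a \emph{cell} we mean a short cut of length $\ell_1$ or a $(1,1,1)$ hexagon.

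\begin{lemma}\label{cells}
If two distinct cells meet, then their intersection is a short cut, and each cell either equals this short cut or has it as an internal edge.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ be the sets of normals of the two cells. A common point can be written as $x=\sum p_vv=\sum q_vv$, where $p$ and $q$ are nonnegative and are supported in $\sigma$ and $\tau$ respectively. Subtract $\min\{p_v,q_v\}$ from both $p_v$ and $q_v$. This gives a vector
\[
y=\sum p'_vv=\sum q'_vv,
\]
where $p'$ and $q'$ are nonnegative and have disjoint supports. Put $P=\sum p'_v$ and $Q=\sum q'_v$. By symmetry we may assume $P\le Q$. Distinct elements of $\sigma$ have inner product exactly $-c_1$, so \eqref{normals} gives
\[
(1+c_1)\sum_v(p'_v)^2-c_1P^2=\langle y,y\rangle
=\sum_{v,w}p'_vq'_w\langle v,w\rangle\le-c_1PQ\le-c_1P^2.
\]
Hence $p'=0$, and $x$ lies in the span of $\sigma\cap\tau$. Since $x$ is timelike and $\sigma\ne\tau$, this set has exactly two elements. So the cells share a short cut, and $x$ lies on the line containing it. Each cell meets that line only in the short cut.
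\end{proof}

The next lemma is a standard re-embedding argument; compare \cite[\S1]{GMM2}.

\begin{lemma}\label{tori}
Let $X\subset N$ be a compact, connected $3$-dimensional submanifold that contains a neighborhood of $\partial N$, and whose frontier is a union of tori. Then $N$ is homeomorphic to a manifold obtained from $X$ by gluing a solid torus to each frontier component.
\end{lemma}

\begin{proof}
Let $T$ be a frontier component. Since $\pi_1N$ contains no $\mathbb Z^2$, the torus $T$ has a compressing disk $D$. Since $N$ is irreducible, the sphere obtained by compressing $T$ along $D$ bounds a ball $B$. In particular $T$ is null-homologous, so it bounds a compact submanifold $W$ disjoint from $\partial N$. As $X$ is connected and contains $\partial N$, we have $W\cap X=T$.

If $D\subset W$, then $W$ is $B$ with a $1$-handle attached, and so is a solid torus. Otherwise $B$ is $W$ with a $2$-handle attached along $\partial D$. In that case replace $W$ by a solid torus whose meridian crosses $\partial D$ once. The union of this solid torus with the $2$-handle is again a ball. We have only exchanged $B$ for another ball, so the new manifold is homeomorphic to $N$. It still contains $X$ and the other components of $\overline{N-X}$. Now treat the remaining frontier tori in turn.
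\end{proof}

\begin{proposition}\label{two}\twostatement\end{proposition}

\begin{proof}
Let $C_1$ and $C_2$ be the two hexagons. Since $\ell_1<\ell_2$, all their internal edges project onto $\lambda_1$. A nontrivial covering transformation has no fixed point, so it preserves no cell. Lemma \ref{cells} therefore shows that $\lambda_1$ is an embedded arc, and that the complement of the internal edges in $C_1\cup C_2$ projects injectively into $N-\lambda_1$.

Let $K$ be the closed $\epsilon$-neighborhood of $\partial N\cup\lambda_1$, for small $\epsilon$. It is a collar of $\partial N$ with one $1$-handle attached, hence a compression body whose frontier $F$ has genus $3$. Its preimage $\widetilde K\subset\tN$ meets $C_i$ in a collar of $\partial C_i$. The rest of $C_i$ projects to a properly embedded disk $D_i$ in $\overline{N-K}$, and $D_1\cap D_2=\emptyset$.

Each curve $\partial D_i$ crosses a belt circle of the $1$-handle three times. Since three is odd, $\partial D_i$ does not separate $F$.

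The two curves are not parallel in $F$. If they were, $\partial C_1$ would be freely homotopic in $\widetilde K$ to $\partial(gC_2)$ for some covering transformation $g$. Now the boundary of a $(1,1,1)$ hexagon has odd intersection number with the cocore disk of a $1$-handle of $\widetilde K$ exactly when the short cut through that handle is one of its edges. So $C_1$ and $gC_2$ would have the same internal edges and would coincide, contrary to hypothesis.

Cut $F$ along both curves. If the result is connected, it has genus $1$. If not, it has two components, each with two boundary circles, whose genera add up to $2$. Neither is an annulus, so each has genus $1$. In both cases, attaching $2$-handles to $K$ along $D_1$ and $D_2$ gives a submanifold $X$ whose frontier consists of tori.

Gluing on a solid torus amounts to attaching a $2$-handle and a $3$-handle. So by Lemma \ref{tori}, $N$ is homeomorphic to a manifold with boundary $\partial N$ that is obtained from $K$ by attaching only $2$-handles and $3$-handles. Viewed dually as $1$-handles and $0$-handles, these form a handlebody bounded by $F$. Thus $N$ has a Heegaard splitting of genus $3$.
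\end{proof}

\section{Assembling the proof}\label{sec:end}

\begin{MainThm}\mainstatement\end{MainThm}

\begin{proof}
If $\cosh\ell_1\le1.234$, then Propositions \ref{short} and \ref{two} give $\Hg(N)\le3$, contrary to hypothesis. So $\cosh\ell_1>1.234$, and Proposition \ref{long} gives $\vol(N)>6.89$.
\end{proof}

\begin{remark}
DeBlois and Shalen apply their theorem to obtain volume bounds for closed manifolds \cite[Theorems 1.2 and 1.3]{DS}. Those deductions use Sections 2--6 of \cite{DS} only through Theorem 1.1 of that paper, so the proof above can be substituted there without further change.
\end{remark}

\end{document}
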